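# A short proof of the Bateman–Katz theorem on Cantor directions

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

This note gives a short, self-contained proof of a theorem of Bateman and Katz [BK].

**Theorem 0.1.** *Let $n\ge 1$ and $N=3^n$. There are parallelograms $P_1,\dots,P_N$ in the plane, each of area $2/N$ and eccentricity $\sim N$, whose long sides have slopes in the middle-thirds Cantor set, such that*

$$\Big|\bigcup_{j=1}^N P_j\Big|\le \frac{144}{n}\lesssim\frac1{\log N} \tag{0.1}$$

*and*

$$\Big|\bigcup_{j=1}^N 2P_j\Big|\ge\frac{\log(1+2n)}{8n}\gtrsim\frac{\log\log N}{\log N}. \tag{0.2}$$

Here $2P$ is the dilate of $P$ by a factor of $2$ about its center, and $|\cdot|$ is Lebesgue measure on the line or the plane. The symbols $\lesssim$, $\gtrsim$ and $\sim$ hide absolute constants. We write $\mathbb P$ and $\mathbb E$ for probability and expectation.

We keep the random parallelograms of [BK] and replace both halves of their analysis. In [BK], the upper bound is obtained by attaching a tree to each point, comparing percolation on that tree with an electrical network by Lyons' theorem [L], and estimating the resistance. The lower bound is obtained by counting intersecting pairs of parallelograms scale by scale. Here each bound comes from a one-step recursion on a single vertical line.

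The main point is to study $\int(2p+p^2)$, where $p(y)$ is the probability that the point $y$ of the line is covered. This quantity is subadditive under independent unions, and a coin toss between two disjoint positions halves its quadratic part. These two facts force it to decay like $1/n$. We do not recover the pointwise probability bound of [BK], or their lower bound for every outcome of the construction. The theorem needs neither.

Let $\mathcal Mf(x)$ be the supremum of the averages of $|f|$ over segments through $x$ with slope in the Cantor set. As in [BK], the construction has the following consequence.

**Corollary 0.2.** *There is no finite $p\geq 1$ for which $\mathcal M$ is bounded on $L^p(\mathbb R^2)$.*

The case $p\le2$ is due to Katz [K], whose construction was randomized in [BK]. The extensions to other direction sets and dimensions in [B], [KP], [HRS] and [KLP] all pass through percolation on trees. (The last two address a gap in [B].) The recent preprint [X] announces a deterministic proof of unboundedness for general direction sets. We have not had access to its full text, and do not know whether it yields the bounds of Theorem 0.1.

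Several ingredients below are borrowed. The disjointness of the two positions is an observation of [BK]. Bounding a union from below by a second moment is Córdoba's method [C]. Splitting at the first digit is also how the inductive proofs of Lyons' estimate in [M] and [BK] begin. The inequality $x_{n+1}\le x_n-cx_n^2$ is familiar from Kolmogorov's estimate for critical branching processes. Decay of order $1/n$ for projections of random Cantor sets goes back to [PS], and is proved by recursions in [Z], [VV] and [CDD] for models with continuous random rotations.

## §1 Geometric Construction

Let $T_n$ be the set of strings $s=a_1\dots a_n$ with digits in $\{0,1,2\}$. In arithmetic expressions, $s$ stands for the number $\sum_j a_j3^{-j}$. To the nonempty finite strings $w$ we attach independent random variables $r_w$, each uniform on $\{0,2\}$. For $s=a_1\dots a_n$, set

$$\sigma(s)=\sum_{j=1}^n 3^{-j}\,r_{a_1\dots a_j}.$$

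This number lies in the Cantor set. For $t\ge0$, put

$$I_s(t)=s+t\sigma(s)+[0,3^{-n}),\qquad K_n(t)=\bigcup_{s\in T_n}I_s(t),\qquad f_n=\sum_{s\in T_n}\chi_{I_s(t)}.$$

As $t$ varies, $I_s(t)$ sweeps out a strip of slope $\sigma(s)$. We regard $t$ as fixed until §3, and omit it from the notation $f_n$. Note that $f_0=\chi_{[0,1)}$, that $\int f_n=1$, and that $K_n(t)\subset[0,1+t)$.

Prefixing a digit $a$ to $s$ changes its value to $(a+s)/3$. It changes its slope to $(r_a+\sigma^a(s))/3$, where $\sigma^a$ is defined like $\sigma$, with $r_{aw}$ in place of $r_w$. Sorting $T_{n+1}$ by first digit therefore gives

$$f_{n+1}=g_0+g_1+g_2,\qquad g_a(y)=f_n^a(3y-a-tr_a), \tag{1.1}$$

where each $f_n^a$ is distributed like $f_n$, and $f_n^0,f_n^1,f_n^2,r_0,r_1,r_2$ are independent.

We first show that the intervals overlap little when $t$ is small.

**Lemma 1.1.** *For all $t\ge0$ and $n\geq 0$,*

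$$\mathbb E\int f_n^2\le1+2nt.$$

*Proof.* The slopes $\sigma(s)$, $s\in T_{n+1}$, are identically distributed, so $\mathbb Ef_{n+1}(y)$ is unchanged if we replace them all by a single one of them. Doing so makes the intervals $I_s(t)$ disjoint. Hence $\mathbb Ef_{n+1}(y)\le1$, and by independence

$$\sum_{a\ne b}\mathbb E\big[g_a(y)g_b(y)\big]=\sum_{a\ne b}\mathbb Eg_a(y)\,\mathbb Eg_b(y)\le\big(\mathbb Ef_{n+1}(y)\big)^2\le1.$$

Since $g_a$ vanishes outside $[\frac a3,\frac{a+1}3+t)$, the left side vanishes outside $[\frac13,\frac13+t)\cup[\frac23,\frac23+t)$. Its integral is therefore at most $2t$. Also $\mathbb E\int g_a^2=\frac13\mathbb E\int f_n^2$ for each $a$. Squaring (1.1), we get

$$\mathbb E\int f_{n+1}^2\le\mathbb E\int f_n^2+2t.$$

As $\int f_0^2=1$, the lemma follows. ∎

## §2 Covering Probabilities

Next we show that $K_n(t)$ is small on average when $1\le t\le 3$. Let $\psi(u)=2u+u^2$. If two independent events have probabilities $u$ and $v$, their union has probability $u+v-uv$, and

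$$\psi(u+v-uv)\le2(u+v-uv)+(u+v)^2=\psi(u)+\psi(v). \tag{2.1}$$

**Lemma 2.1.** *For $1\le t\le3$ and $n\ge1$,*

$$\mathbb E|K_n(t)|\le\frac{36}n.$$

*Proof.* Put $p_n(y)=\mathbb P(f_n(y)>0)$ and $\Psi_n=\int\psi(p_n)$. By (1.1), the event $f_{n+1}(y)>0$ is the union of the three independent events $g_a(y)>0$. These have probabilities $q(3y-a)$, where

$$q(y)=\tfrac12p_n(y)+\tfrac12p_n(y-2t).$$

The two terms of $q$ are never both nonzero, because $p_n$ vanishes outside $[0,1+t)$ and $2t\ge1+t$. Thus $\int q=\int p_n$ and $\int q^2=\frac12\int p_n^2$. Applying (2.1) twice and integrating gives

$$\Psi_{n+1}\le\sum_{a=0}^2\int\psi\big(q(3y-a)\big)\,dy=\int\psi(q)=\Psi_n-\frac12\int p_n^2.$$

Since $0\le p_n\le1$ and $p_n$ vanishes outside $[0,4]$, the Cauchy–Schwarz inequality gives $\Psi_n\le3\int p_n\le6\big(\int p_n^2\big)^{1/2}$. Hence

$$0<\Psi_{n+1}\le\Psi_n-\frac{\Psi_n^2}{72},$$

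and so

$$\frac1{\Psi_{n+1}}-\frac1{\Psi_n}\ge\frac{\Psi_n-\Psi_{n+1}}{\Psi_n^2}\ge\frac1{72}$$

for every $n\ge0$. Summing, we find that $\Psi_n\le72/n$. Finally, $\mathbb E|K_n(t)|=\int p_n\le\Psi_n/2$. ∎

## §3 Proof of the main theorem

*Proof of Theorem 0.1.* For each of the $N$ strings $s\in T_n$, let $P_s$ be the closure of

$$\{(t,y):1\le t\le3,\ y\in I_s(t)\}.$$

This parallelogram has area $2/N$ and vertical sides of length $1/N$. Its long sides have slope $\sigma(s)$ and length between $2$ and $2\sqrt2$, so its eccentricity is $\sim N$. Its double extends over $0\le t\le4$ and contains $\{t\}\times I_s(t)$ for each such $t$. Therefore

$$\Big|\bigcup_sP_s\Big|=A:=\int_1^3|K_n(t)|\,dt,\qquad\Big|\bigcup_s2P_s\Big|\ge B:=\int_0^1|K_n(t)|\,dt.$$

Lemma 2.1 gives $\mathbb EA\le72/n$. By Markov's inequality, the event $G=\{A\le144/n\}$ has probability at least $\frac12$.

For each $t\ge 0$, the function $f_n$ has integral $1$ and vanishes off $K_n(t)$. By Cauchy–Schwarz and Lemma 1.1,

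$$\frac14\le\mathbb P(G)^2=\Big(\mathbb E\int\chi_G\,f_n(y)\,dy\Big)^2\le\mathbb E\big[\chi_G\,|K_n(t)|\big]\,(1+2nt).$$

Dividing by $1+2nt$ and integrating over $0\le t\le1$, we obtain

$$\mathbb E[\chi_GB]\ge\frac14\int_0^1\frac{dt}{1+2nt}=\frac{\log(1+2n)}{8n}.$$

So some outcome in $G$ has $B\ge\log(1+2n)/(8n)$. Its parallelograms satisfy both (0.1) and (0.2). ∎

*Proof of Corollary 0.2.* Take the outcome just chosen, and let $U=\bigcup_sP_s$. Suppose $0\le t\le1$ and $y\in I_s(t)$. The segment of slope $\sigma(s)$ through $(t,y)$ that lies over $[0,3]$ has two thirds of its length in $P_s$. Thus $\mathcal M\chi_U\ge\frac23$ on a set of area $B$, and

$$\frac{\|\mathcal M\chi_U\|_p}{\|\chi_U\|_p}\ge\frac23\Big(\frac BA\Big)^{1/p}\ge\frac23\Big(\frac{\log(1+2n)}{1152}\Big)^{1/p}.$$

The right side tends to infinity with $n$. ∎
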